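\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pbb}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tL}{\tilde{\Lambda}}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp Thresholds for Associated Subsequence Retrieval with Any Number of Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Associated subsequence retrieval is a model of genome-wide association studies due to Tahmasebi, Maddah-Ali and Motahari. Each of $N$ uniformly random sequences of length $G$ over $q$ letters carries a noisy binary label. The label indicates whether the letters at $L$ unknown positions form one of $m$ unknown patterns. The capacity was known for approximate retrieval of the positions when $m=o(N)$, and exact retrieval was left open. We find the sharp thresholds for exact and approximate retrieval, for every $m$ and every fixed noise level, as $L\to\infty$ and $L/G\to0$. With positive noise, both equal the solution $N^*$ of $q^L\Phi(N^*/q^L)=\log\binom GL$, where $\Phi$ is an explicit convex function. Below $N^*$, no algorithm does better than a blind guess. Without noise, $N^*$ remains the threshold for approximate retrieval, but exact retrieval of a rare characteristic can have a larger threshold, which we also determine. In particular, the known capacity is also the capacity of exact retrieval, and it is strictly reduced once $m$ is proportional to $N$.
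\end{abstract}

\section{Introduction}

A genome-wide association study (GWAS) compares the genomes of many individuals in order to locate the sites that influence a trait. These sites may act jointly, through a rule that is itself unknown. The number of letter combinations on the sites grows exponentially with their number, so a dataset can easily be too small to reveal the rule. It is natural to ask how many individuals are needed to find the sites alone.

Tahmasebi, Maddah-Ali and Motahari \cite{TMM} formalized this question as \emph{associated subsequence retrieval}. One observes $N$ random sequences of length $G$ over $q$ letters. The label of a sequence tells whether its restriction to $L$ hidden positions lies in a hidden random set of $m$ patterns, and it is flipped with probability $\alpha$. Let $\beta$ be the probability of label one and let $h$ be the binary entropy function. They proved that the capacity, in terms of the rate $Gh(L/G)/N$, is $h(\beta)-h(\alpha)$. They also treated mixed populations \cite{ITW}. Their theorem allows $o(L)$ wrong positions, and they list exact retrieval as open, apart from linear rules. It also assumes that $\beta$ is fixed and $m=o(N)$. At a positive rate, this forces $L=O(\log\log G)$.

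Related problems have been studied in information theory and learning theory. The general support recovery bounds of \cite{AAS,SC} are expressed through the information in a single sample given the latent parameters. As we will see, this quantity does not determine the threshold once $m$ is comparable with $N$. All-or-nothing transitions have been proved for several models with a known observation rule \cite{RXZ,NZ,CGHWZ,MNSSZ}. The closest work with an unknown rule is by Beretta, Harms and Koch \cite{BHK}. For binary sequences and noiseless labels, they show that selecting $L$ features to constant accuracy takes $\Theta\big((2^L\log\binom GL)^{1/2}+\log\binom GL\big)$ samples in the worst case. Their bounds match up to constant factors.

This paper gives the threshold of the model of \cite{TMM}, including its leading constant, for every $m$. It covers exact and approximate retrieval, and the converse rules out any advantage over guessing. The main step for noisy labels is to show that omitting one associated position loses a constant fraction of the log-likelihood ratio, and that omitting a growing number loses almost all of it. We prove this by viewing the likelihood as a sequence of predictions. The argument applies even when almost every pattern is absent from the dataset.

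Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. The two theorems are proved in Sections \ref{sec:p1} and \ref{sec:p2}, with most lemmas deferred to the appendices. Section \ref{sec:end} discusses what remains open.

\section{Problem Statement}\label{sec:model}

\subsection{Notation}
Logarithms are natural unless a base is shown. We write $\kl(a\|b)$ for the relative entropy between Bernoulli laws. An increasing subsequence of $(1,\dots,G)$ is identified with a subset of $[G]$, and $\mathcal S_{L,G}$ is the family of subsets of size $L$. The restriction $x_w$ of a sequence $x$ to a set $w$ is its \emph{$w$-pattern}. For $w\subseteq s$, a \emph{$w$-block} is the set of all $s$-patterns with a given $w$-pattern.

The alphabet $\cX$ has a fixed size $q\ge2$. Limits are taken along a sequence of values of the other parameters, and ``whp'' means with probability tending to one. In a statement that holds whp, $o(\cdot)$ stands for a deterministic sequence. The letter $c$ denotes a positive constant that may change between occurrences.

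\subsection{System Model}
Let $M=q^L$, $1\le m<M$ and $\alpha\in[0,1/2)$. The associated subsequence $S$ is uniform on $\mathcal S_{L,G}$. Given $S$, the set $\cQ$ is a uniformly random set of $m$ patterns in $\cX^S$. The dataset consists of independent uniform sequences $X_1,\dots,X_N\in\cX^G$ and their labels
\[
Y_i=\mathbf 1\{X_{i,S}\in\cQ\}\oplus Z_i,
\]
where the $Z_i$ are independent $\mathrm{Bern}(\alpha)$ variables. An algorithm knows $G,L,m,\alpha$ and maps the dataset to some $\hat S\in\mathcal S_{L,G}$. Put
\[
\gamma=\frac mM,\qquad \beta=\alpha+(1-2\alpha)\gamma,\qquad K=\log\binom GL,\qquad J=L\Big(1-\frac LG\Big).
\]
Thus $J$ is the expected number of positions missed by a blind guess.

\begin{definition}
Retrieval is \emph{exact} if $\hat S=S$ whp, and \emph{approximate} if $|S\setminus\hat S|=o(L)$ whp. We say that \emph{no algorithm beats guessing} if $|S\setminus\hat S|/J\to1$ in probability for every sequence of algorithms.
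\end{definition}

\begin{definition}
A sequence $N_0$ is the \emph{threshold for exact retrieval} if the following holds for every fixed $\delta>0$. When $N\ge(1+\delta)N_0$, exact retrieval is possible. When $N\le(1-\delta)N_0$, every algorithm has $\pbb(\hat S=S)\to0$.
\end{definition}

Approximate retrieval is the zero-error-rate criterion of \cite{TMM}. Our achievability proofs hold for each fixed value of $S$, so the results also apply to the worst-case error probability used there.

The thresholds are described by the labels of the samples that share one $S$-pattern.

\begin{definition}
In the \emph{one-pattern experiment} with parameter $\lambda\ge0$, draw independently $B\sim\mathrm{Bern}(\gamma)$ and $\kappa\sim\mathrm{Poi}(\lambda)$, and observe $V_i=B\oplus Z_i$ for $i\le\kappa$. Define
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\sum_{k\ge0}e^{-\lambda}\frac{\lambda^k}{k!}\big[kh(\beta)-H(V_1,\dots,V_k)\big],
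\qquad D(n)=M\,\Phi(n/M).
\end{equation}
\end{definition}

The increment of the bracket from $k$ to $k+1$ is $I(V_{k+1};V_1,\dots,V_k)$. It is nondecreasing in $k$ by exchangeability, and it is positive for $k\ge1$. Hence $\Phi$ is convex and strictly increasing, with $\Phi(0)=0$ and
\begin{equation}\label{eq:der}
\Phi'(\lambda)=\E\kl(g\|\beta),\qquad g=\pbb(V_{\kappa+1}=1\mid\kappa,V_1,\dots,V_\kappa).
\end{equation}
We may therefore define $N^*$ by
\begin{equation}\label{eq:Nstar}
D(N^*)=q^L\,\Phi(N^*/q^L)=\log\binom GL .
\end{equation}

\section{Main Results}\label{sec:main}

The first theorem applies to every $m$ when $\alpha>0$ is fixed. It also applies to $\alpha=0$ when $\gamma$ stays away from $0$ and $1$.

\begin{theorem}\label{thm1}
Let $L\to\infty$ and $G-L\to\infty$. Let $m$ and $\alpha$ vary in any way that keeps $\beta$ bounded away from $0$ and $1$. Then $N^*$ is the threshold for exact retrieval. Moreover, if $N\le(1-\delta)N^*$ for a fixed $\delta>0$, no algorithm beats guessing.
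\end{theorem}

Since $H(V_1,\dots,V_k)=kh(\alpha)+I(B;V_1,\dots,V_k)$, we have
\begin{equation}\label{eq:loss}
\frac{\Phi(\lambda)}{\lambda}=h(\beta)-h(\alpha)-\frac{I(B;V_1,\dots,V_\kappa\mid\kappa)}{\lambda}.
\end{equation}
For $\lambda>0$ the last numerator lies in $(0,h(\gamma)]$. This leads to the following capacity.

\begin{corollary}\label{cor}
Fix $\alpha$ and $\gamma$. Let $L\to\infty$, $G-L\to\infty$ and $m/N\to\tau\in[0,\infty)$. Define
\[
C(0)=h(\beta)-h(\alpha),\qquad C(\tau)=\frac\tau\gamma\,\Phi\Big(\frac\gamma\tau\Big)\quad(\tau>0).
\]
If $\limsup Gh(L/G)/N<C(\tau)$, exact retrieval is possible. If $\liminf Gh(L/G)/N>C(\tau)$, no algorithm beats guessing.
\end{corollary}

\begin{IEEEproof}
For every fixed $a$ we eventually have $\binom GL\ge\binom Ga\ge(G/a)^a$, so
\begin{equation}\label{eq:KG}
K/\log G\to\infty .
\end{equation}
As $0\le Gh(L/G)-K\le\log(G+1)$, it follows that $Gh(L/G)\sim K$. For fixed $b>0$, (\ref{eq:Phi}) and (\ref{eq:loss}) give $D(bN)/N\to bC(\tau/b)$, which is continuous in $b$. Take $b$ close to $1$ and apply Theorem \ref{thm1}.
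\end{IEEEproof}

\begin{remark}
The case $\tau=0$, $L/G\to0$ is the setting of \cite{TMM}. There the corollary answers the question of exact retrieval and gives a strong converse. It also shows that allowing $|S\triangle\hat S|\le\epsilon L$ leaves the capacity unchanged for every $\epsilon<2$. This was proved in \cite{TMM} for $\epsilon$ below about $0.075$. By (\ref{eq:loss}), $C(\tau)<C(0)$ for every $\tau>0$.
\end{remark}

\begin{remark}
Fix $\alpha$ and $\gamma$. Since $\Phi(\lambda)\sim\frac12\lambda^2I(V_1;V_2)$ as $\lambda\to0$,
\[
N^*\sim\frac{K}{h(\beta)-h(\alpha)}\quad\text{if }M=o(K),\qquad
N^*\sim\sqrt{\frac{2MK}{I(V_1;V_2)}}\quad\text{if }K=o(M).
\]
The lower bound of \cite{BHK} uses random balanced Boolean functions, which is the case $q=2$, $\gamma=1/2$, $\alpha=0$. For this ensemble the threshold is $N^*=2^L\lambda$, where $2^L(\lambda-1+e^{-\lambda})=\log_2\binom GL$.
\end{remark}

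For fixed $\alpha$, the remaining case is that of noiseless labels with $\gamma$ near $0$ or $1$. Flipping every label exchanges $m$ and $M-m$ and preserves $\Phi$. \emph{From now on we assume $\gamma\le1/2$}, so that $\beta\le1/2$. For $\alpha=0$, formula (\ref{eq:Phi}) becomes $\Phi(\lambda)=(\lambda-1+e^{-\lambda})h(\gamma)$.

\begin{theorem}\label{thm2}
Let $\alpha=0$, $L\to\infty$ and $L\le G/2$, and let $1\le m\le M/2$ be arbitrary.
\begin{enumerate}
\item[(i)] The threshold for exact retrieval is the solution $N^\dagger$ of
\[
D(N^\dagger)=K^\dagger:=\max\Big\{\log\binom GL,\ \log\frac1\gamma\cdot\log_qG\Big\}.
\]
\item[(ii)] Suppose that $L/G\to0$, and fix $\delta>0$. If $N\ge(1+\delta)N^*$, approximate retrieval is possible. If $N\le(1-\delta)N^*$, no algorithm beats guessing.
\end{enumerate}
\end{theorem}

\begin{remark}
The two thresholds can differ. For $m=1$ and $L=\lfloor G^\theta\rfloor$ with $0<\theta<1$, we get $N^*\sim(1-\theta)q^L\log_qG$ and $N^\dagger\sim q^L\log_qG$. By Theorem \ref{thm1}, there is no such gap at any fixed positive noise level.
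\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec:p1}

\subsection{Preliminaries}
In both proofs, samples arrive according to a Poisson process of rate one and are observed up to time $n$. We write $\lambda=n/M$ and $D=D(n)$. The thresholds tend to infinity, since $N^*\ge K/\log2$. Hence the number of samples is $(1+o(1))n$ whp, and an algorithm may always ignore samples. For a claimed threshold $N_0$ and each fixed $\delta\in(0,1/2)$, it thus suffices to prove achievability at some $n\le(1+2\delta)N_0$ and the converse at some $n\ge(1-2\delta)N_0$.

We use three laws for the dataset.
\begin{itemize}
\item $P_s$ is the law in the model, given $S=s$.
\item $P_s^\circ$ is the same law, except that each pattern joins $\cQ$ independently with probability $\gamma$.
\item Under $P_\varnothing$, the labels are i.i.d.\ $\mathrm{Bern}(\beta)$ and independent of the uniform sequences.
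\end{itemize}
Put $\tL_t=dP_t/dP_\varnothing$ and $\Lambda_t=dP^\circ_t/dP_\varnothing$. Both depend only on the labels and the positions in $t$. Write $\beta(1)=\beta$ and $\beta(0)=1-\beta$. Then $\Lambda_t$ is a product over $t$-patterns, in which a pattern observed with labels $y_1,\dots,y_k$ contributes
\begin{equation}\label{eq:factor}
\pbb(V_1=y_1,\dots,V_k=y_k)\big/\big(\beta(y_1)\cdots\beta(y_k)\big).
\end{equation}
Unless stated otherwise, $s$ is fixed and probabilities refer to $P_s$.

Let $n_-=(1-\delta)N^*$. By convexity, $D(n_-)\le(1-\delta)K$ and $n_-D'(n_-)\le K/\delta$. The mean value theorem, applied to $-1/D$, gives $n_+\in[(1+\delta)N^*,(1+2\delta)N^*]$ with $\delta N^*D'(n_+)/D(n_+)^2\le1/K$. By convexity again, $D(n_+)\ge(1+\delta)K$. For both $n=n_-$ and $n=n_+$ we thus have
\begin{equation}\label{eq:slope}
nD'(n)\le\frac{2T^2}{\delta K},\qquad T:=\max\{D,K\}.
\end{equation}

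The first lemma does not need a constant lower bound on $\beta$. It is proved in Appendix \ref{app:conc}.

\begin{lemma}\label{lem:conc}
We have $\pbb(\mathrm{Bin}(M,\gamma)=m)\ge1/(7\sqrt m)$, and hence $\tL_t\le7\sqrt m\,\Lambda_t$. If $n=n_\pm$, $K\to\infty$ and $\log(1/\beta)=o(K)$, then whp
\[
\log\Lambda_s=D+o(T)\qquad\text{and}\qquad\tL_s\le7T\Lambda_s .
\]
\end{lemma}

Since $dP_s/dP_s^\circ=\tL_s/\Lambda_s$, every event $\mathcal E$ determined by the samples and their arrival times satisfies
\begin{equation}\label{eq:transfer}
P_s(\mathcal E)\le7\min\{T,\sqrt M\}\,P_s^\circ(\mathcal E)+o(1).
\end{equation}

For $w\subseteq s$, delete the positions $s\setminus w$ from all sequences. Let $\Lambda_w$ be the likelihood ratio of $P_s^\circ$ to $P_\varnothing$ for the remaining data. It depends only on the labels and the $w$-patterns. By (\ref{eq:KG}), we can choose integers $j_0\to\infty$ with $j_0\le\sqrt L$ and $j_0\log G=o(K)$. The next lemma is the main step, and it is proved in Appendix \ref{app:proj}.

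\begin{lemma}\label{lem:proj}
Under the assumptions of Theorem \ref{thm1}, let $n=n_\pm$. Then whp, simultaneously for all $w\subseteq s$,
\begin{align*}
\log\Lambda_w&\le(1-\beta/4)D+o(T)&&\text{if }1\le|s\setminus w|\le j_0,\\
\log\Lambda_w&\le o(T)&&\text{if }|s\setminus w|=j_0 .
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:sum}
Under the same assumptions, let $\cB\subseteq\mathcal S_{L,G}\setminus\{s\}$ be deterministic. Then whp
\[
\sum_{t\in\cB}(\Lambda_t+\tL_t)\le e^{o(T)}\big(e^{(1-\beta/4)D}+|\cB|\big).
\]
\end{lemma}

\begin{IEEEproof}
Let $\cB_1$ contain the $t\in\cB$ with $|s\setminus t|<j_0$, and let $\cB_2=\cB\setminus\cB_1$. For $t\in\cB_1$, put $w(t)=s\cap t$. For $t\in\cB_2$, fix $w(t)$ with $s\cap t\subseteq w(t)\subseteq s$ and $|s\setminus w(t)|=j_0$. In both cases $t$ is disjoint from $s\setminus w(t)$, so a change of measure gives
\[
\E_s^\circ\big[(\Lambda_t+\tL_t)/\Lambda_{w(t)}\big]\le\E_\varnothing[\Lambda_t+\tL_t]=2 .
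\]
By Markov's inequality, $\sum_{t\in\cB_i}(\Lambda_t+\tL_t)/\Lambda_{w(t)}\le T^2|\cB_i|$ for $i=1,2$, except with $P_s^\circ$-probability at most $4/T^2$. By (\ref{eq:transfer}), these bounds hold whp under $P_s$. Now apply Lemma \ref{lem:proj} and $|\cB_1|\le G^{2j_0}=e^{o(T)}$.
\end{IEEEproof}

\subsection{Achievability}
\emph{Algorithm:} Output a set $t$ that maximizes $\Lambda_t$.

\emph{Analysis of the algorithm:} Take $n=n_+$, so that $T=D\ge(1+\delta)K$. Apply Lemma \ref{lem:sum} to the family of all $t\ne s$. Whp,
\[
\max_{t\ne s}\log\Lambda_t\le\max\Big\{1-\frac\beta4,\ \frac1{1+\delta}\Big\}D+o(D).
\]
Lemma \ref{lem:conc} gives $\log\Lambda_s=(1+o(1))D$ whp. Hence the output is $s$ whp.

\subsection{Converse Proof}
We compare $S$ with a sample $S'$ from its posterior distribution, a method used for other models in \cite{CGHWZ,MNSSZ}. The following standard facts are proved in Appendix \ref{app:post}.

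\begin{lemma}\label{lem:post}
Let $K\to\infty$. Whp, the posterior probability of every $t$ is at most $Ke^{-K}\tL_t$. If $|S\setminus S'|/J\to1$ in probability, then no algorithm beats guessing.
\end{lemma}

Take $n=n_-$, so that $T=K$ and $D\le(1-\delta)K$. Fix $\epsilon\in(0,1)$ and let
\[
\cB=\big\{t:\ \big||s\setminus t|-J\big|>\epsilon J\big\}.
\]
We claim that $|\cB|\le2e^{(1-c)K}$, where $c$ depends only on $\epsilon$. Complementing $s$ and $t$ preserves $|s\setminus t|$, $J$ and $K$, so in this count we may assume $p:=L/G\le1/2$. Each $t\in\cB$ then has $\big||s\cap t|/L-p\big|>\epsilon/2$. For a uniform $t$, Hoeffding's inequality for sampling without replacement \cite{Hoe} bounds the two tails by $\exp(-L\kl(p\pm\epsilon/2\|p))$. The lower tail is empty unless $p>\epsilon/2$. Both divergences are at least $\epsilon^2/2$, and the upper one is also at least $(\epsilon/2)\log(1/p)-\log2$. Each relevant divergence is therefore at least $c\log(e/p)$. Since $K\le L\log(e/p)$, the claim follows.

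Apply Lemma \ref{lem:sum} to $\cB\setminus\{s\}$ and Lemma \ref{lem:conc} to $s$. By Lemma \ref{lem:post}, the posterior probability of $\cB$ is whp at most
\[
e^{-K+o(K)}\big(e^{D}+|\cB|\big)\to0 .
\]
Thus $|S\setminus S'|/J\to1$ in probability, and no algorithm beats guessing. In particular, $\pbb(\hat S=S)\to0$. This proves Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec:p2}

\subsection{Preliminaries}
By passing to subsequences, we may assume that $\gamma$ is bounded away from zero or tends to zero. In the first case, $K^\dagger=K$ eventually by (\ref{eq:KG}), and Theorem \ref{thm1} applies. So let $\gamma\to0$, and put
\[
\ell=\log(1/\gamma)\le L\log q,\qquad R=m(\lambda-1+e^{-\lambda})=\Theta\big(m\min\{\lambda,\lambda^2\}\big).
\]
Then $\ell\to\infty$ and $D=Rh(\gamma)/\gamma\sim R\ell$. Unless stated otherwise, we choose $n$ so that $D=(1\pm\delta)K^\dagger$ in part (i) and $D=(1\pm\delta)K$ in part (ii). The plus sign is for achievability and the minus sign for the converse. By convexity, these values of $n$ lie in the required ranges. In all cases $R\to\infty$, because $K^\dagger/\ell\ge\log_qG$ and $K/\ell\ge\log_q(G/L)$.

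Call a sample \emph{positive} if its label is one, and \emph{negative} otherwise. Let $k\sim\mathrm{Poi}(m\lambda)$ be the number of positive samples, and let $d_t$ be the number of distinct $t$-patterns among them. Then $R_t=k-d_t$ counts their \emph{repeats}. The variable $R_s$ is a sum of $m$ independent copies of $(\kappa-1)_+$. Its mean is $R$, and its variance is at most $m\lambda(1-e^{-\lambda})=O(R)$ by inequality (\ref{eq:poinc}) of Appendix \ref{app:conc}. Hence
\begin{equation}\label{eq:Rs}
R_s=(1+o(1))R\quad\text{whp}.
\end{equation}
The number of sets $t$ with $|s\setminus t|=j$ is $W_j=\binom Lj\binom{G-L}j$. The next lemma bounds their repeats, and it is proved in Appendix \ref{app:rep}.

\begin{lemma}\label{lem:rep}
Let $p_j=\min\{1,\max\{6\gamma,L^2q^{-j}\}\}$. There is an event $\cG$ of probability $1-o(1)$ such that, for every $t$ with $|s\setminus t|=j$ and every integer $a\ge0$,
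\[
P_s(\cG,\ R_t\ge a,\ d_t\le m)\le\ell^Rp_j^{\,a}.
\]
\end{lemma}

\subsection{Achievability}
Call $t$ \emph{consistent} if no positive sample has the same $t$-pattern as a negative sample. This is the test analyzed in \cite{BHK}. We add a rule for choosing among the sets that pass it.

\emph{Algorithm:} Output a consistent set $t$ with the smallest $d_t$.

\emph{Analysis of the algorithm:} The set $s$ is consistent and $d_s\le m$. Call $t\ne s$ a \emph{rival} if it is consistent and $d_t\le d_s$. Any wrong output is a rival, and a rival has $R_t\ge R_s$ and $d_t\le m$. Include (\ref{eq:Rs}) in the event $\cG$. Since $\log\ell=O(\log L)$, Lemma \ref{lem:rep} gives, uniformly in $j=|s\setminus t|\ge\log^2L$,
\[
P_s(\cG,\ t\text{ is a rival})\le\exp\big(-(1-o(1))R\min\{\ell,\,j\log q\}\big).
\]
We take a union bound over these sets. Those with $j\log q\ge\ell$ contribute at most $e^{K-(1-o(1))R\ell}\to0$. Each remaining $j\ge\log^2L$ contributes at most
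\begin{equation}\label{eq:base}
W_j\,q^{-(1-o(1))jR}\le\Big(\frac{e^2GL}{j^2}\,q^{-(1-o(1))R}\Big)^j .
\end{equation}
The sum of (\ref{eq:base}) vanishes over any range of $j$ in which the base tends to zero uniformly.

In part (ii), $q^R\ge(G/L)^{1+\delta-o(1)}$. The base then tends to zero for $j\ge\epsilon L$, for every fixed $\epsilon>0$. This proves approximate retrieval.

In part (i), $q^R\ge G^{1+\delta-o(1)}$, and the base tends to zero for $j\ge\sqrt L$. It remains to exclude rivals with $1\le j<\sqrt L$. We distinguish two cases.

\emph{Case 1: $\ell\le L^{2/3}$.} Since $K\ge L\log(G/L)\ge cL\log G/\log L$, we have
\begin{equation}\label{eq:bigR}
\log^2L\cdot\log G=o(R).
\end{equation}
So (\ref{eq:base}) handles every $j\ge\log^2L$. We show that whp the closer sets are inconsistent.

For $w\subseteq s$ and $x\in\cX^s$, let $\theta_w(x)$ be the fraction of the $w$-block of $x$ that lies in $\cQ$. First let $|w|=L-1$. If patterns join $\cQ$ independently, the number of $w$-blocks with exactly one element of $\cQ$ is binomial with mean $(1-o(1))m$. By the Chernoff bound, it is below $m/2$ with probability at most $e^{-cm}$. Conditioning on $|\cQ|=m$ costs a factor of at most $7\sqrt m$, and $m=Me^{-\ell}\ge\sqrt M$. Hence whp all $L$ choices of $w$ have at least $m/2$ such blocks, which gives
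\begin{equation}\label{eq:infl}
\sum_{x\in\cX^s}\theta_w(x)\big(1-\theta_w(x)\big)\ge\frac m2\Big(1-\frac1q\Big)\ge\frac m4 .
\end{equation}
By concavity, (\ref{eq:infl}) then holds for every $w\subsetneq s$.

Condition on such a $\cQ$, and let $w=s\cap t$ with $t\ne s$. The positive and negative counts of a $t$-pattern are Poisson with means $\lambda\theta$ and $\lambda(1-\theta)$, where $\theta$ is the value of $\theta_w$ on the corresponding block. All these counts are independent. Cut $[0,n]$ into $\lceil\lambda\rceil$ equal intervals. In each interval, the pattern receives both labels with probability at least $\frac14\theta(1-\theta)\lambda^2/\lceil\lambda\rceil^2$. By (\ref{eq:infl}),
\[
P_s(t\text{ is consistent}\mid\cQ)\le\exp\Big(-\frac{m\lambda^2}{16\lceil\lambda\rceil}\Big)\le e^{-cR}.
\]
There are at most $G^{2\log^2L}$ sets to consider, so (\ref{eq:bigR}) finishes this case.

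\emph{Case 2: $\ell>L^{2/3}$.} Partition the positive samples into $d_s$ \emph{groups} by their $s$-patterns. Whp every group has size at most $b=6\lambda+L^2$, since a Poisson tail bound gives failure probability at most $m2^{-L^2}$. Call a group \emph{crowded} if its pattern is within Hamming distance $\sqrt L$ of the pattern of another group. The number $z$ of crowded groups satisfies
\[
\E[zb]\le m(1-e^{-\lambda})^2\,\gamma\,(qL)^{\sqrt L}\,b=O\big(RL^2\gamma(qL)^{\sqrt L}\big)=o(R).
\]
Hence $zb=o(R)$ whp.

Say that a position \emph{splits} a group if the samples of the group do not all agree at that position. Suppose that $t$ is a rival with $j<\sqrt L$, and take $i\in t\setminus s$. The groups that are not crowded have distinct $(s\cap t)$-patterns. If $i$ splits $a$ of them, then $d_t\ge d_s-z+a$, so $a\le z$. Thus $i$ splits at most $2z$ groups in total.

Condition on the labels and the $s$-patterns. The letters at a position $i\notin s$ remain independent and uniform, so a group of size $r$ is unsplit with probability $q^{-(r-1)}$. At most $R_s$ groups have more than one sample. When (\ref{eq:Rs}) holds and $zb=o(R)$, the probability that $i$ splits at most $2z$ groups is therefore at most
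\[
\sum_{a\le2z}\binom{R_s}{a}q^{-R_s+2zb}=q^{-(1-o(1))R}\le G^{-1-\delta+o(1)} .
\]
A union bound over $i$ completes the proof of achievability.

\subsection{Converse Proof}
\emph{Part (ii).} Here $R\ell\sim(1-\delta)K$ and $L=o(K)$. Let $R_t^0$ count the repeats of $t$-patterns among negative samples. By (\ref{eq:factor}),
\[
\Lambda_t=\gamma^{-R_t}(1-\gamma)^{-R_t^0}\,\mathbf 1\{t\text{ is consistent}\}.
\]
Choose $R'\sim R$ with $R_s\le R'$ whp. Call $t$ \emph{typical} if $d_t\le m$, $R_t\le R'$ and $R_t^0\le(R\log\ell)/\gamma$. Since $\E R_s^0\le R/\gamma$, the true set is typical whp. So is the posterior sample $S'$, because it has the same joint law with the data as $S$.

For typical $t$, Lemma \ref{lem:conc} gives $\tL_t\le7\sqrt m\,\ell^{2R}\gamma^{-R_t}=e^{o(K)}\gamma^{-R_t}$. From $q^{-L}\le\gamma$ we obtain
\[
\gamma\le p_j\le6\gamma^{(j-2\log_qL)/L}.
\]
Lemma \ref{lem:rep} now shows that, uniformly in $j=|s\setminus t|$,
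\[
\E\big[\tL_t\,\mathbf 1\{\cG,\ t\text{ typical}\}\big]\le e^{o(K)}\sum_{a\le R'}(p_j/\gamma)^a\le\exp\big((1-j/L)(1-\delta)K+o(K)\big).
\]
Also $W_j\le(2e)^L(G/L)^j\le\exp(jK/L+o(K))$. Fix $\epsilon>0$ and sum over $j\le(1-\epsilon)L$. By Markov's inequality, the typical sets in this range whp satisfy $\sum_t\tL_t\le e^{(1-\epsilon\delta+o(1))K}$. Their posterior probability tends to zero by Lemma \ref{lem:post}. Since $J\sim L$, we get $|S\setminus S'|/J\to1$ in probability, and no algorithm beats guessing.

\emph{Part (i).} We use the usual information-density bound \cite{VH,SC}. Suppose that $S$ is uniform on $W$ hypotheses with densities $\Gamma_s$ relative to a common probability measure. Then, for every $A>0$,
\begin{equation}\label{eq:VH}
\pbb(\hat S=S)\le\pbb(\Gamma_S>A)+A/W .
\end{equation}
Indeed, the event $\{\hat S=s,\ \Gamma_s\le A\}$ has probability under $s$ at most $A$ times the reference probability of $\{\hat S=s\}$. Averaging over $s$ gives (\ref{eq:VH}).

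Passing to subsequences, we have either $K^\dagger/K\to1$ or $K^\dagger\ge(1+c)K$.

In the first case, $N^\dagger\sim N^*$ by convexity, and we take $n=n_-$. Since $\ell\le K^\dagger/\log_qG=o(K)$, Lemma \ref{lem:conc} gives $\log\tL_s\le(1-\delta+o(1))K$ whp. Apply (\ref{eq:VH}) with $W=e^K$ and $A=e^{(1-\delta/2)K}$.

In the second case, $L\log G\ge K^\dagger\ge(1+c)L\log(G/L)$, so $\log G=O(\log L)$. With $D=(1-\delta)K^\dagger$, we obtain
\begin{equation}\label{eq:regime}
\ell\ge\frac{K}{\log_qG}\ge\frac{cL}{\log L},\qquad R\sim(1-\delta)\log_qG=O(\log L).
\end{equation}
Put $j=\lceil\log L\rceil$. Reveal to the algorithm a uniformly random $w\subset S$ of size $L-j$. Reveal also, for each $b\in\cX^w$, the number $m_b$ of elements of $\cQ$ with $w$-pattern $b$. Given $w$, the set $S\setminus w$ is uniform on $W=\binom{G-L+j}{j}\ge G^{(1-o(1))j}$ possibilities.

The joint law of $(m_b)$, the labels and the $w$-patterns of the samples does not depend on $S\setminus w$. As the reference measure, take this law together with independent uniform letters outside $w$. Appendix \ref{app:genie} proves the following bound on the resulting densities.

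\begin{lemma}\label{lem:genie}
Under (\ref{eq:regime}), whp $\log\Gamma_S\le(1+o(1))jR\log q$.
\end{lemma}

Now (\ref{eq:VH}) with $A=G^{(1-\delta/2)j}$ gives $\pbb(\hat S=S)\to0$. This proves Theorem \ref{thm2}.

\section{Conclusion and Discussion}\label{sec:end}

For $L\to\infty$, $L/G\to0$ and any fixed noise level, Theorems \ref{thm1} and \ref{thm2} give the sharp sample complexity of exact and approximate retrieval for every number of patterns. The quantity that governs both is $\Phi$, which measures the dependence among labels that share a pattern. The capacity found in \cite{TMM} is its slope at infinity.

The following questions are not settled here.
\begin{itemize}
\item We do not treat positive noise levels that tend to zero together with $\gamma$. This regime should describe how the gap between $N^*$ and $N^\dagger$ opens.
\item Bounded $L$ and bounded $G-L$ are excluded, as is $L>G/2$ for a rare noiseless characteristic.
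\item Both algorithms search all $\binom GL$ subsequences. We make no claim about efficient algorithms or optimal error exponents.
\end{itemize}

\appendices

\section{Proof of Lemma \ref{lem:conc}}\label{app:conc}

\emph{The pointwise bound.} The law $\mathrm{Bin}(M,\gamma)$ has mean and mode $m$, and variance at most $m$. By Chebyshev's inequality, it puts mass at least $3/4$ on at most $4\sqrt m+1\le5\sqrt m$ integers. So its mass at $m$ is at least $1/(7\sqrt m)$. Since $P_s$ is $P_s^\circ$ conditioned on $|\cQ|=m$, Bayes' rule gives
\begin{equation}\label{eq:bayes}
\tL_s\le7\sqrt m\;P_s^\circ(|\cQ|=m\mid\text{data})\,\Lambda_s\le7\sqrt m\,\Lambda_s .
\end{equation}

\emph{Concentration.} Given $\cQ$, the label counts of the $s$-patterns are independent Poisson variables. Exactly $\gamma M$ patterns follow the one-pattern experiment with $B=1$, and the others follow it with $B=0$. So for any function $\phi$ of the label counts of a pattern,
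\begin{equation}\label{eq:mean}
\E_s\Big[\sum_{x\in\cX^s}\phi(\text{counts of }x)\ \Big|\ \cQ\Big]=M\,\E\phi ,
\end{equation}
where the last expectation refers to the one-pattern experiment. In particular, $\E_s[\log\Lambda_s\mid\cQ]=D$.

For a vector $A$ of independent Poisson variables with means $\lambda_y$, the Poincar\'e inequality \cite[Theorem 18.7]{LP} states that
\begin{equation}\label{eq:poinc}
\Var\phi(A)\le\sum_y\lambda_y\,\E\big(\phi(A+\mathbf 1_y)-\phi(A)\big)^2 ,
\end{equation}
where $\mathbf 1_y$ is the $y$th unit vector. Adding a label $y$ multiplies (\ref{eq:factor}) by $g(y)/\beta(y)$, where $g(1)=g$ and $g(0)=1-g$. The conditional mean of $\lambda_y$ given the observed labels is $\lambda g(y)$. Summing (\ref{eq:poinc}) over patterns thus gives
\[
\Var(\log\Lambda_s\mid\cQ)\le n\,\E\sum_yg(y)\log^2\frac{g(y)}{\beta(y)} .
\]
For $0\le r\le1/\beta$ we have
\[
r\log^2r\le\big(2+\log(1/\beta)\big)(r\log r-r+1).
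\]
For $r\le1$, this holds because $2(r\log r-r+1)-r\log^2r$ has derivative $-\log^2r$ and vanishes at $1$. For $r\ge1$, it holds because
\[
(2+\log r)(r\log r-r+1)-r\log^2r=(r+1)\log r-2(r-1)\ge0 .
\]
Take $r=g(y)/\beta(y)$. By (\ref{eq:der}) and (\ref{eq:slope}), the variance is at most $(2+\log(1/\beta))\,nD'(n)=o(T^2)$. Hence $\log\Lambda_s=D+o(T)$ whp.

\emph{The sharper comparison.} If $m\le T^2$, then (\ref{eq:bayes}) suffices. So let $m>T^2$. Under $P_s^\circ$ and given the data, the events $\{x\in\cQ\}$ are independent. Let $\eta_x$ be their conditional probabilities, and let $v=\sum_x\eta_x(1-\eta_x)$. Fourier inversion and $1-\cos\theta\ge2\theta^2/\pi^2$ give
\[
P_s^\circ(|\cQ|=m\mid\text{data})\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-v(1-\cos\theta)}\,d\theta\le\frac1{\sqrt v}.
\]
By (\ref{eq:bayes}) and $T\to\infty$, it is enough to show that $v\ge m/8$ whp.

In the one-pattern experiment, let $\eta$ be the posterior probability of $B=1$, and put $\sigma^2=\Var\eta$. Let $\Delta$ be the total variation distance between the laws of the counts given $B=0$ and given $B=1$. Then $\sigma^2=\mathrm{Cov}(\eta,B)\le\gamma\Delta$. The Bhattacharyya coefficient of these laws is
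\[
\rho=e^{-\lambda(\sqrt{1-\alpha}-\sqrt\alpha)^2}\ge e^{-\lambda(1-2\alpha)^2},
\]
so $\Delta^2\le1-\rho^2\le2\lambda(1-2\alpha)^2$.

Suppose that $\sigma^2>\gamma/4$. Then $\lambda(1-2\alpha)^2>1/32$. As $g-\beta=(1-2\alpha)(\eta-\gamma)$, Pinsker's inequality and (\ref{eq:der}) give
\[
nD'(n)\ge2M\lambda(1-2\alpha)^2\sigma^2>m/64>T^2/64 .
\]
This contradicts (\ref{eq:slope}) for large $K$. Hence $\sigma^2\le\gamma/4$, and (\ref{eq:mean}) gives $\E_s[v\mid\cQ]=M(\gamma(1-\gamma)-\sigma^2)\ge m/4$. Given $\cQ$, the terms of $v$ are independent and lie in $[0,1]$, so its variance is at most its mean. Since $m\to\infty$, Chebyshev's inequality gives $v\ge m/8$ whp. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:proj}}\label{app:proj}

We first work under $P_s^\circ$. Let $g_u(y|x)$ be the probability that a new sample with $s$-pattern $x$ has label $y$, given the data up to time $u$. It depends only on the current label counts of $x$. Put $e_u(x)=g_u(1|x)-\beta$. For a fixed $w\subseteq s$, a bar denotes the average over the $w$-block of $x$. Define
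\[
U_w=\int_0^n\frac1M\sum_x\bar e_u(x)^2\,du,\qquad U=U_s .
\]
By Pinsker's inequality, (\ref{eq:der}) and (\ref{eq:mean}),
\begin{equation}\label{eq:EU}
\E_sU=\E_s^\circ U\le\frac12\int_0^nD'(u)\,du\le\frac T2 .
\end{equation}

\subsection{Two exponential inequalities}
The label counts of all $s$-patterns form a Markov chain with total jump rate one. At a jump, $x$ is chosen uniformly and $y$ is drawn from $g_u(\cdot|x)$. Let $\psi$ be a positive function of the state that equals one initially. Let $1+a_u$ be the expected factor by which the next jump multiplies $\psi$, given the state at time $u$. When stopped after any fixed number of jumps, $\psi_u\exp(-\int_0^ua_r\,dr)$ is the standard exponential martingale of a finite Markov chain \cite[Section 4.3]{EK}. Fatou's lemma gives
\begin{equation}\label{eq:mart}
\E_s^\circ\Big[\psi_n\exp\Big(-\int_0^na_u\,du\Big)\Big]\le1 .
\end{equation}

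Both $\Lambda_s$ and $\Lambda_w$ are positive functions on the reachable states. A jump $(x,y)$ multiplies $\Lambda_s$ by $g_u(y|x)/\beta(y)$. By the chain rule, it multiplies $\Lambda_w$ by $f_u(y|x_w)/\beta(y)$. Here $f_u(\cdot|x_w)$ is the law of the new label given its $w$-pattern and the earlier $w$-patterns and labels.

First take $\psi=\Lambda_w^{1/2}$. Averaging within blocks and applying the Cauchy--Schwarz inequality gives
\[
1+a_u=\frac1M\sum_{x,y}\bar g_u(y|x)\sqrt{\frac{f_u(y|x_w)}{\beta(y)}}
\le\frac1M\sum_x\Big(\sum_y\frac{\bar g_u(y|x)^2}{\beta(y)}\Big)^{1/2}
\le1+\frac1{2M}\sum_x\frac{\bar e_u(x)^2}{\beta(1-\beta)} .
\]
Next take $\psi=(\Lambda_w/\Lambda_s)^{1/2}$. Two laws at total variation distance $\Delta$ have Bhattacharyya coefficient at most $1-\Delta^2/2$. Hence
\begin{align*}
1+a_u=\frac1M\sum_{x,y}\sqrt{g_u(y|x)f_u(y|x_w)}
&\le1-\frac1{2M}\sum_x\big(g_u(1|x)-f_u(1|x_w)\big)^2\\
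&\le1-\frac1{2M}\sum_x\big(e_u(x)^2-\bar e_u(x)^2\big).
\end{align*}
The last step uses that the block average is the best constant approximation in mean square. By (\ref{eq:mart}),
\begin{equation}\label{eq:two}
\E_s^\circ\exp\Big(\frac12\Big[\log\Lambda_w-\frac{U_w}{\beta(1-\beta)}\Big]\Big)\le1,\qquad
\E_s^\circ\exp\Big(\frac12\Big[\log\frac{\Lambda_w}{\Lambda_s}+U-U_w\Big]\Big)\le1 .
\end{equation}

\subsection{Averaging over blocks}
Under $P_s^\circ$, the paths $e(x)=(e_u(x))_{u\le n}$ are i.i.d.\ centered elements of $L^2[0,n]$, and $\E\|e(x)\|^2\le T/2$ by (\ref{eq:EU}). With $j=|s\setminus w|$,
\[
U_w-q^{-j}U=\frac2{Mq^j}\sum_{\{x,x'\}}\langle e(x),e(x')\rangle ,
\]
where the sum runs over unordered pairs of distinct patterns in the same $w$-block. There are at most $Mq^j/2$ terms. They are centered and pairwise uncorrelated, and each has second moment at most $T^2/4$. Therefore
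\begin{equation}\label{eq:avg}
\E_s^\circ\big(U_w-q^{-j}U\big)^2\le T^2/M .
\end{equation}

\subsection{Completing the proof}
At most $A=(L+1)^{j_0}$ sets $w\subseteq s$ have $j\le j_0$, and $\log A$ is both $o(T)$ and $o(L)$. By Markov's inequality, the $P_s^\circ$-probability that a bracket in (\ref{eq:two}) exceeds $2\log(AT^2)$ for one of these sets is at most $2/T^2$. By (\ref{eq:avg}), the $P_s^\circ$-probability that $|U_w-q^{-j}U|>TM^{-1/8}$ for one of them is at most $AM^{-3/4}=o(M^{-1/2})$. Apply (\ref{eq:transfer}) to each of these two events. Whp under $P_s$, for all $w$ with $0\le j\le j_0$,
\begin{align}
\log\Lambda_w&\le\frac{q^{-j}U}{\beta(1-\beta)}+o(T),\label{eq:far}\\
\log\Lambda_w&\le\log\Lambda_s-(1-q^{-j})U+o(T).\label{eq:near}
\end{align}
Lemma \ref{lem:conc} and (\ref{eq:far}) with $w=s$ give $U\ge\beta D/2-o(T)$ whp. Inserting this into (\ref{eq:near}) proves the first claim, since $1-q^{-j}\ge1/2$ for $j\ge1$. By (\ref{eq:EU}) and $j_0\to\infty$, we have $q^{-j_0}U=o(T)$ whp. So (\ref{eq:far}) proves the second claim. \hfill$\blacksquare$

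\section{Proof of Lemma \ref{lem:post}}\label{app:post}

Let $\bar\Lambda=e^{-K}\sum_t\tL_t$. The posterior probability of $t$ is $e^{-K}\tL_t/\bar\Lambda$. The marginal law of the data has density $\bar\Lambda$ relative to $P_\varnothing$, so $\pbb(\bar\Lambda<1/K)\le1/K$. By symmetry, the same bound holds under each $P_s$. This proves the first claim.

For the second, let $\varphi(t)\in\mathbb R^G$ have entries $(\mathbf 1\{i\in t\}-L/G)/\sqrt J$. These are unit vectors, and $\langle\varphi(s),\varphi(t)\rangle=1-|s\setminus t|/J$. Let $\Sigma$ be the posterior mean of $\varphi(S)\varphi(S)^{\mathsf T}$, with Frobenius norm $\|\Sigma\|_F$. For any algorithm,
\[
\E\langle\varphi(S),\varphi(\hat S)\rangle^2\le\E\|\Sigma\|_F\le\big(\E\|\Sigma\|_F^2\big)^{1/2}=\big(\E\langle\varphi(S),\varphi(S')\rangle^2\big)^{1/2}.
\]
The right side tends to zero by bounded convergence. \hfill$\blacksquare$

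\section{Proof of Lemma \ref{lem:rep}}\label{app:rep}

For an integer $r\ge6\gamma q^j$, a block of size $q^j$ contains at least $r$ elements of $\cQ$ with probability at most
\[
\binom{q^j}{r}\gamma^r\le(e\gamma q^j/r)^r\le2^{-r}.
\]
There are $(q+1)^L$ blocks in total, over all $w\subseteq s$. Since $(q+1)^L2^{-L^2}\to0$, whp every block of size $q^j$ contains at most $p_jq^j$ elements of $\cQ$, for every $j$. Next let
\[
\mu=\sum_{i=1}^k\min\Big\{1,\frac{i-1}m\Big\}.
\]
We have $\E\mu\le\min\{m\lambda,m\lambda^2/2\}=O(R)$, so $\mu\le R\log\ell$ whp. Let $\cG$ be the intersection of these two events. It depends only on $\cQ$ and $k$.

Condition on values of $\cQ$ and $k$ for which $\cG$ holds. The positive samples are then i.i.d., and each $t$-pattern has probability at most $(p_jq^j/m)q^{-j}=p_j/m$. Let $\mathcal E_i$ be the event that the first $i-1$ positive samples show at most $m$ distinct $t$-patterns and the $i$th repeats one of them. Given the earlier samples, $\mathcal E_i$ has probability at most $p_j\min\{1,(i-1)/m\}$. If $R_t\ge a$ and $d_t\le m$, then at least $a$ of these events occur. A union bound over their indices bounds the probability by $(p_j\mu)^a/a!\le p_j^{\,a}e^\mu\le p_j^{\,a}\ell^R$. \hfill$\blacksquare$

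\section{Proof of Lemma \ref{lem:genie}}\label{app:genie}

Fix $S=s$ and $w$, and let $\nu=q^j=L^{O(1)}$ be the size of a $w$-block. Given $\cQ$, the law of the labels and $w$-patterns depends only on $(m_b)$. So, given $(m_b)$, the labels and the $w$-patterns, the parts of $\cQ$ in different blocks are independent uniform subsets of sizes $m_b$. It follows that $\Gamma_s$ is a product over blocks. The factor of a block is the conditional density, relative to the uniform law, of the locations of its samples within the block.

This factor is one if $m_b=0$. By symmetry, it is also one if the block has at most one sample. The expected number of blocks with $m_b\ge2$ is at most $m\nu\gamma$. Independently of $\cQ$, a block has at least two samples with probability at most $\min\{1,\nu^2\lambda^2\}$. The expected number of blocks with both properties is thus $O(\nu^3\gamma R)$, which tends to zero by (\ref{eq:regime}). So whp only blocks with $m_b=1$ contribute.

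Suppose that such a block has $k_b$ positive samples, and $v_b$ negative samples showing $r_b$ distinct $s$-patterns. If $k_b\ge1$, its factor is
\[
\nu^{k_b-1}(1-1/\nu)^{-v_b}.
\]
If $k_b=0$, its factor is
\[
(1-r_b/\nu)(1-1/\nu)^{-v_b}\le(1-1/\nu)^{-(v_b-r_b)} .
\]
Since $-\log(1-1/\nu)\le1/(\nu-1)$, whp $\log\Gamma_s\le R_s\log\nu+\Xi$, where
\[
\Xi=\frac1{\nu-1}\sum_{b:\,m_b=1}\big(v_b\mathbf 1\{k_b\ge1\}+v_b-r_b\big)\ge0 .
\]
Each pattern receives an independent $\mathrm{Poi}(\lambda)$ number of samples, so
\[
\E\Xi\le m\lambda(1-e^{-\lambda})+m(\lambda-1+e^{-\lambda})=O(R).
\]
As $j\to\infty$, we have $\Xi=o(jR)$ whp. Together with (\ref{eq:Rs}), this proves the lemma. \hfill$\blacksquare$

\end{document}
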